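# Convergence of the large-logarithm expansion in the VFN scheme for DIS heavy-quark production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the fixed-order series for deep-inelastic charm production sums to the prediction obtained with an evolved charm distribution. Existing comparisons stop at three loops, whereas the present one covers all orders, with full singlet mixing. If the three-flavor calculation uses the scale $\mu^2=m^2(Q^2/m^2)^\theta$, the outcome is governed by the critical exponent $\theta=25/54$. At or above it, every tower of mass logarithms converges at every $Q\ge m$. For evolution and matching of any finite order, the complete series converges at large $Q$ above the critical exponent and diverges below it. For $\mu\ge Q$ and $\alpha_s(m)<0.69$, with up to five-loop running, it converges at all $Q\ge m$ and obeys an explicit geometric error bound. The convergence is not uniform in $Q$. We also isolate the term behind the low-scale excess caused by mismatched orders of evolution and matching, and remove the associated kink without a damping function.

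---

Charm production in deep-inelastic scattering (DIS) depends on two hard scales, the momentum transfer $Q$ and the quark mass $m$. In the fixed-flavor-number (FFN) scheme their ratio generates powers of $\ln(Q^2/m^2)$ in the Wilson coefficients. The variable-flavor-number (VFN) scheme sums these logarithms through the evolution of a charm parton distribution function (PDF) [1,2]. The two schemes lead to different PDFs when fitted to the same data, so it is important to know what separates them.

Alekhin, Blümlein and Moch [3,4] compared the evolved charm PDF with its fixed-order counterpart. They found a sizable difference at $O(\alpha_s)$ and a much smaller one at $O(\alpha_s^2)$. They also found that three-loop evolution combined with two-loop matching gives an excess at low scales, which shifts the fitted small-$x$ gluon by about 30%. The massive operator matrix elements (OMEs) have since been completed at three loops, where the two schemes agree asymptotically up to $O(\alpha_s^4)$ [5]. General-mass schemes of this order are given in Refs. [6,7]. Other low-order studies stress the stability of the FFN series [8–10], or its slow approach to the evolved result [11]. It is also commonly stated that the logarithms destroy its convergence at large $Q$, cf. e.g. [12].

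A finite number of orders cannot settle this question, and we are not aware of an all-order answer. We obtain one by continuing the evolved prediction to complex values of the coupling. The idea that the running coupling limits the radius of a fixed-order re-expansion is known from $\tau$ decays [13], cf. also [14]. Here two couplings run over different intervals, and their competition determines the result.

We use $a=\alpha_s/(4\pi)$, the pole mass $m$, and Mellin moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$. The FFN calculation has a common renormalization and factorization scale $\mu$, and

$$L=\ln(Q^2/m^2)\ge0,\qquad \ell=\ln(\mu^2/m^2)\ge0 .$$

Its input consists of the three-flavor coupling $a_\mu$ and the PDFs $f_\mu=(\Sigma,g)$ at this scale, which obey the momentum sum rule. Four-flavor quantities carry a prime. Thus $f'=(\Sigma,g,c)$, where $\Sigma$ is the light-quark singlet and $c$ includes the antiquark.

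Let $t$ be the logarithm of the squared running scale in units of $m^2$, and let $u$ be the inverse running coupling. For complex $a$ and $z$ consider

$$
\begin{aligned}
&\frac{du}{dt}=z\,[\beta+b(1/u)], &&\frac{df}{dt}=z\,P(1/u)f, && u(\ell)=\frac1a,\quad f(\ell)=f_\mu,\\
&\frac{du'}{dt}=z\,[\beta'+b'(1/u')], &&\frac{df'}{dt}=z\,P'(1/u')f', && u'(0)=\frac{u(0)}{\zeta(1/u(0))},\quad f'(0)=A\big(1/u(0)\big)f(0).
\end{aligned}\tag{1}
$$

The first line is solved from $t=\ell$ down to $0$, and the second from $0$ up to $L$. Here $\beta=9$ and $\beta'=25/3$, while $b$ and $b'$ contain the higher terms of the beta functions. The splitting matrices are $P=aP_0+a^2P_1+\dots$ and likewise $P'$. The matrix $A$ contains the OMEs at the scale $m$, and $\zeta$ is the decoupling factor of the coupling. The known coefficients are [15,16]

$$
\begin{aligned}
b(a)&\simeq64a+643.8a^2+12090a^3+130378a^4,\\
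b'(a)&\simeq51.33a+406.4a^2+8035a^3+58311a^4,\\
\zeta(a)&\simeq1+\tfrac{14}{3}a^2+290.3a^3 .
\end{aligned}\tag{2}
$$

With the massless Wilson coefficients $C$ at the scale $Q$ we define

$$F(a,z)=C\big(1/u'(L)\big)\,f'(L)=\sum_{k\ge1}\sum_{l=0}^{k}a^kz^lF_{k,l}.\tag{3}$$

The parameter $z$ counts logarithms, so $F_{k,l}$ is homogeneous of degree $l$ in $L$ and $\ell$. The value $F(a_\mu,1)$ is the zero-mass VFN result for $F_{2,c}/(xe_c^2)$, where $F_{2,c}$ is the part of $F_2$ proportional to $e_c^2$. Replacing $C$ by the projector on $c$ gives the evolved charm PDF.

By a *truncation* we mean any choice of finite orders for $b,b',P,P',\zeta,A$ and $C$, such that $b$ and $b'$ have non-negative coefficients. The orders need not be consistent, so the mismatched variant of Ref. [3] is included. Suppose that the truncation contains everything that contributes through order $a^K$. By the factorization of the massive Wilson coefficients at $Q^2\gg m^2$ [1], the terms $k\le K$ of Eq. (3) then form the asymptotic FFN result. For the Buza–Matiounine–Smith–van Neerven (BMSN) prescription with evolved PDFs one therefore has, at every $Q\ge m$,

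$$\Delta_K\equiv F^{\rm BMSN}-F^{\rm FFN}=F(a_\mu,1)-\sum_{k\le K}\sum_l a_\mu^kF_{k,l}.\tag{4}$$

This is the quantity studied at low orders in Refs. [3,4].

Our statements on moments need no further input. For those in $x$-space we make the regularity assumption that underlies Mellin-space evolution programs [17]. In a sector $|\arg(N-2)|\le\varphi$, with some $\varphi>\pi/2$, the coefficients of $P$ and $P'$ are holomorphic and $O(\ln|N|)$. In the same sector $f_\mu$ and the coefficients of $A$ and $C$ are holomorphic and polynomially bounded. The Mellin inversion is taken along the boundary of the sector, where $x^{-N}$ decays exponentially for $0<x<1$. These properties are standard for the kernels expressed through harmonic sums and for the usual PDF parametrizations. For the parts of the three-loop OMEs that involve other functions they remain an assumption.

To state the results, we introduce the tower of N$^j$LL terms and the ratio $\varrho$,

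$$T_j(\lambda)=\sum_{l}F_{j+l,l}\,\lambda^l,\qquad \varrho=a_\mu X,\qquad X=\max(\beta\ell,\ \beta'L-\beta\ell).\tag{5}$$

The contribution of this tower to the structure function is $a_\mu^jT_j(a_\mu)$.

**(A)** *Every tower converges for $|\lambda|<1/X$, independently of any truncation. If $\ell\ge\frac{25}{54}L$, then $\varrho<1$, so all towers converge at the physical coupling for every $Q\ge m$.*

**(B)** *For a given truncation choose positive numbers $U,V,\delta,\varepsilon$ such that*

$$\Big|\frac{u}{\zeta(1/u)}-u\Big|\le\delta<U-V\quad\text{for }|u|\ge U,\qquad b'(1/V)\le\varepsilon<\beta',\tag{6}$$

*and put $s=\beta'-\varepsilon$. Assume that $\alpha_s(m)<4\pi/U$ and*

$$2\beta\ell-\beta'L\ \ge\ J(L)\equiv\frac{2\varepsilon V}{s}\ln\Big(1+\frac{sL}{2V}\Big).\tag{7}$$

*Then the double series (3) converges absolutely to the evolved result, for the moments and for every $0<x<1$. Moreover,*

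$$|\Delta_K|\le M\,\frac{r^{K+1}}{1-r},\qquad r=\frac{\alpha_s(\mu)}{\alpha_s(\mu\,m_*/m)}<1.\tag{8}$$

*Here $m_*<m$ is the scale at which the three-flavor coupling $\alpha_s$ equals $4\pi/U$, and $M$, given in Eq. (14), does not depend on $K$.*

**(C)** *If $\varrho>1$, the leading tower diverges. If $\theta=\ell/L<25/54$ is fixed, then for any truncation the complete series in $a_\mu$ diverges at all sufficiently large $Q$. Both statements hold for the second moment, and for all $x\in(0,1)$ apart from possible isolated points.*

We begin with the towers. Put $\lambda=az$, $v=au$, $v'=au'$ and $\tau=\lambda t$. Then Eq. (1) becomes

$$\frac{dv}{d\tau}=\beta+b(a/v),\qquad \frac{df}{d\tau}=\frac1v\Big[P_0+\frac avP_1+\dots\Big]f,\tag{9}$$

and likewise for the primed quantities. The variable $\tau$ runs from $\lambda\ell$, where $v=1$, to $0$, and then from $0$ to $\lambda L$. At $a=0$ the solutions are

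$$v=1-\lambda\beta(\ell-t),\qquad v'=1+\lambda(\beta't-\beta\ell).\tag{10}$$

Neither vanishes on its interval if $|\lambda|<1/X$. Solutions of holomorphic differential equations depend holomorphically on parameters. Hence, on each smaller closed disc in $\lambda$, the function $F$ is holomorphic in $(a,\lambda)$ for sufficiently small $|a|$. Its Taylor coefficients in $a$ are the $T_j(\lambda)$, which are therefore holomorphic for $|\lambda|<1/X$.

Each $T_j$ involves only finitely many coefficients of the kernels, so this is a property of the untruncated QCD series. In the sector of the $N$-plane, Grönwall's inequality bounds the evolution operators by $\exp O(\ln|N|)$, which is a power of $|N|$. The Mellin inversion thus converges uniformly and preserves holomorphy.

Finally, $\ell\ge\beta'L/(2\beta)=\frac{25}{54}L$ means that $X=\beta\ell$. Since $b\ge0$, the physical coupling satisfies $1/a_\mu\ge1/a_m+\beta\ell$, where $a_m$ is its value at the scale $m$. It follows that $\varrho\le1-a_\mu/a_m<1$, which proves (A).

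The radius $1/X$ cannot be improved, as the second moment shows. The one-loop four-flavor matrix is

$$P_0'=\begin{pmatrix}\sigma&3p&0\\ q&\gamma'&q\\ 0&p&\sigma\end{pmatrix},\qquad p=\frac{2(N^2+N+2)}{N(N+1)(N+2)},\qquad q=\frac43\,\frac{N+2}{N-1}\,p,\tag{11}$$

where $\sigma$ and $\gamma'$ are the diagonal quark and gluon kernels. At $N=2$ one has $q=-\sigma=32/9$, $p=2/3$ and $\gamma'=-8/3$. The total quark momentum $\Sigma+c$ relaxes to $3/7$ with eigenvalue $-56/9$, while $\Sigma-3c$ evolves with $\sigma$. For three flavors the gluon momentum relaxes to $16/25$ with eigenvalue $-50/9$. If $g$ is the gluon momentum fraction at the scale $\mu$, this gives

$$
\begin{gathered}
T_0\big|_{N=2}=\frac14\Big[\frac37+\Big(\frac47-g_0\Big)w^{56/75}-(1-g_0)\,w^{32/75}\Big],\\
w=\frac{1-\beta\ell\lambda}{1+(\beta'L-\beta\ell)\lambda},\qquad g_0=\frac{16}{25}+\Big(g-\frac{16}{25}\Big)(1-\beta\ell\lambda)^{-50/81}.
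\end{gathered}\tag{12}
$$

At the zero of $w$ the five exponents that occur are distinct modulo integers, and the power $32/75$ has a nonzero coefficient. At the pole of $w$ the factors $4/7-g_0$ and $1-g_0$ cannot both vanish. Both points are therefore singular for every $g$, and $\varrho$ is the exact large-order rate of this tower.

For $\ell<\frac{25}{54}L$ both factors of $\varrho$ decrease with $\ell$. For larger $\ell$ we have $\varrho=\beta\ell/u(\ell)$, which increases because the physical $u$ is concave and $u(0)>0$. The best large-order rate is thus reached at

$$\mu^2=m^2\,(Q^2/m^2)^{25/54},$$

close to the geometric mean $mQ$. As an illustration take $m=1.4$ GeV, $\alpha_s(m)=0.35$, $Q^2=2000$ GeV$^2$ and one-loop running. Then $\varrho=0.45$ at this scale, $0.63$ at $\mu=Q$, and $1.61$ at $\mu=m$. For $\mu=m$ the value $\varrho=1$ is passed near $Q^2=150$ GeV$^2$, well inside the HERA range.

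We turn to (B), where all towers must be controlled together. Let $\bar u(t)$ be the real solution of $d\bar u/dt=\beta+b(1/\bar u)$ with $\bar u(0)=U$, and put $R=1/\bar u(\ell)$. This is the three-flavor coupling at the scale $\mu m_*/m$, so $r=a_\mu/R<1$. We show that both couplings in Eq. (1) stay bounded for all $|a|\le R$ and $|z|\le1$. The case $a=0$ is trivial.

The coefficients of $b$ are non-negative, so $d|u|/dt\le\beta+b(1/|u|)$. Starting from $|u(\ell)|\ge\bar u(\ell)$ and comparing the two solutions towards smaller $t$, we get $|u(t)|\ge\bar u(t)$ on $[0,\ell]$. Integration gives

$$u(0)=\frac1a-z\beta\ell-e,\qquad |e|\le\int_0^\ell dt\,b(1/\bar u)=\bar u(\ell)-U-\beta\ell .$$

Since $|u(0)|\ge U$, the matching shifts $u(0)$ by an amount $d$ with $|d|\le\delta$. As long as the four-flavor solution exists, it satisfies

$$u'(t)=\frac1a+z(\beta't-\beta\ell)-e+d+z\int_0^tdt_1\,b'(1/u').$$

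The two one-loop terms must be combined before absolute values are taken, because their partial cancellation is what makes the estimate sharp. Using $1/|a|\ge\bar u(\ell)$, we find

$$|u'(t)|\ \ge\ U-\delta+\min(\beta't,\ 2\beta\ell-\beta't)-I(t),\qquad I(t)=\int_0^tdt_1\,b'(1/|u'|).\tag{13}$$

We claim that $|u'(t)|>h(t)\equiv V+s\min(t,L-t)$ on $[0,L]$. This holds at $t=0$, because $U-\delta>V$. Suppose that equality first occurs at some $t$. The function $b'(a)/a$ is non-decreasing, so $b'(1/|u'|)\le\varepsilon V/h$ up to that point. This gives both $I(t)\le\varepsilon t$ and $I(t)\le\int_0^L dt_1\,\varepsilon V/h=J(L)$. With Eq. (7) it follows that

$$\beta't-I\ge st\ge h-V,\qquad 2\beta\ell-\beta't-I\ge\beta'(L-t)\ge h-V .$$

Equation (13) now yields $|u'(t)|\ge h(t)+U-\delta-V>h(t)$, which is a contradiction.

Written for the couplings $1/u$ and $1/u'$, the equations and the matching conditions are polynomial. The equations for the PDFs are linear. The bounds just obtained therefore imply that $F$ is holomorphic in a neighborhood of the closed polydisc $|a|\le R$, $|z|\le1$. Its Taylor series converges absolutely there.

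Choose $\kappa(N)$ such that $\|P(a)\|,\|P'(a)\|\le\kappa|a|$ for $|a|\le1/V$, and let $\|C\|$ and $\|A\|$ denote maxima on that disc. From $|u|\ge U+\beta t$, $|u'|\ge h$ and Grönwall's inequality we obtain $|F|\le M$ with

$$M(N)=\|C\|\,\|A\|\,\|f_\mu\|\,\Big(1+\frac{\beta\ell}{U}\Big)^{\kappa/\beta}\Big(1+\frac{sL}{2V}\Big)^{2\kappa/s}.\tag{14}$$

Cauchy's inequality gives $|\sum_lF_{k,l}|\le MR^{-k}$, and summing over $k>K$ gives Eq. (8). Since $\kappa=O(\ln|N|)$, the function $M(N)$ is polynomially bounded in the sector. The same conclusions thus hold in $x$-space, with $M(x)=\frac1{2\pi}\int|dN|\,|x^{-N}|\,M(N)$. This proves (B).

The hypotheses are mild. Because $J(L)\le\varepsilon L$, Eq. (7) holds at all $Q\ge m$ once $\ell/L\ge(\beta'+\varepsilon)/(2\beta)$. The shift in Eq. (6) is at most $|u|\,|\zeta-1|/(1-|\zeta-1|)$. Inserting Eq. (2), or any of its lower orders, we obtain the following admissible choices.

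| $U$ | $V$ | $\delta$ | $\varepsilon$ | coupling | convergence at all $Q\ge m$ |
|---|---|---|---|---|---|
| 18 | 16 | 1.3 | 7.65 | $\alpha_s(m)<0.69$ | $\ell\ge0.89\,L$ |
| 31 | 30 | 0.5 | 2.54 | $\alpha_s(m)<0.40$ | $\ell\ge0.61\,L$ |

These entries do not depend on the orders of $P,P',A$ and $C$. They cover the customary scales $\mu^2=Q^2$ and $\mu^2=Q^2+4m^2$. Furthermore, $J(L)=O(\ln L)$, so Eq. (7) holds at large $Q$ for every fixed $\theta>25/54$.

To prove (C), let $\theta<25/54$ and put $y=\lambda L$. For given $f_\mu$, Eq. (9) defines a function $\Phi(a,y)$ that does not depend on $L$. It satisfies $F(a,1)=\Phi(a,aL)$ and $T_0=\Phi(0,y)$. At $a=0$ the four-flavor solution runs from $v'=1-\beta\theta y$ to $v'=1+(\beta'-\beta\theta)y$. The end point vanishes at $y_0=-1/(\beta'-\beta\theta)$, and $|y_0|<1/(\beta\theta)$, where the right-hand side is infinite for $\theta=0$.

Choose $y_*$ with $|y_0|<y_*<1/(\beta\theta)$. Let $\Gamma$ be a path in $|y|<y_*$ that leaves the origin along the negative axis, encircles $y_0$ once counterclockwise, and returns. For small $|a|$ the three-flavor solution is holomorphic in this disc, as in the proof of (A).

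The four-flavor equations are autonomous and holomorphic, so their path in $\tau$ may be deformed as long as $v'\ne0$. For $y$ on $\Gamma$ we choose this path such that the $a=0$ solution first runs straight from $1-\beta\theta y$ to $1$. It then follows $1+(\beta'-\beta\theta)\tilde y$, with $\tilde y$ moving along $\Gamma$ from $0$ to $y$. These paths form a compact continuous family on which $v'$ stays away from zero. Hence there is an $a_0>0$, independent of $N$ and $f_\mu$, such that $\Phi$ continues holomorphically along $\Gamma$ for $|a|<a_0$. The continuation remains polynomially bounded in the sector.

At the end of $\Gamma$, and for $a=0$, we have $\int d\tau/v'=2\pi i/\beta'$. The value $\Phi(0,0)=0$ has therefore turned into

$$D(N)=\Big[\exp\big(2\pi iP_0'/\beta'\big)\,(\Sigma,g,0)^T\Big]_c .\tag{15}$$

For $L>y_*/a_0$ we may substitute $a=y/L$. The complete function $F(y/L,1)$ then also continues along $\Gamma$ and ends at $D$, whatever the truncation.

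A series that converges at $a_\mu$ defines a single-valued function in $|y|<a_\mu L$. If $\varrho>1$, then $\theta<25/54$ by (A) and $|y_0|<a_\mu L$, so $\Gamma$ can be chosen inside this disc. For fixed $\theta$ we have $a_\mu L\to1/(\beta\theta)$, so the disc contains any given $\Gamma$ at large $Q$. In both cases of (C), convergence would thus require $D=0$.

At $N=2$ we have

$$4D(2)=\tfrac37+\big(\tfrac47-g\big)\,e^{-2\pi i\,56/75}-(1-g)\,e^{-2\pi i\,32/75}.$$

The three coefficients are real, add up to zero, and do not all vanish. Thus $D(2)=0$ would make three distinct points of the unit circle collinear, which is impossible.

The inverse Mellin transform $D(x)$ is analytic on $(0,1)$. If its zeros had an accumulation point there, it would vanish identically. Choose $n$ with $D(N)/N^n=O(|N|^{-2})$. The inverse transform of $D(N)/N^n$ would then have a vanishing $n$-th derivative in $\ln(1/x)$, so it would be a polynomial of degree below $n$ in that variable. Consequently $D(N)$ would be a polynomial in $N$.

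For real $N\ge2$, however, the matrix (11) is made real and symmetric by a diagonal similarity transformation. Its condition number is bounded, because $4/3\le q/p\le16/3$. The exponential in Eq. (15) is therefore bounded, while $f_\mu(N)\to0$ as $N\to\infty$. The polynomial would have to be zero, in contradiction with $D(2)\neq0$. This completes the proof of (C).

Convergence at every $Q$ does not make a low order accurate at every $Q$. Take $\mu=Q$ and let $Q\to\infty$ at fixed $K$. The subleading towers drop out, $g\to16/25$, and $\eta=\beta La_\mu\to1$. Equation (12) reduces to

$$T_0=\frac3{28}-\frac3{175}w^{56/75}-\frac9{100}w^{32/75}\simeq0.0474\,\eta+0.0143\,\eta^2+0.0070\,\eta^3+\dots,\qquad w=\frac{1-\eta}{1-2\eta/27}.$$

The orders $K=1,2,3$ thus reach 44%, 58% and 64% of the asymptotic charm momentum fraction $3/28$. The branch point at $\eta=1$ shows that the deficit decreases only as $K^{-32/75}$. Resummation remains useful as a way of accelerating a series that converges, but not uniformly.

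The same expansion identifies the low-scale excess of Refs. [3,4]. Let $\mu=Q$, and define $B(a)=a^2[\beta+b(a)]$, its four-flavor analogue $B'$, and $Y(a)=C(a\zeta(a))A(a)$. Expanding Eq. (1) to first order in $z$ gives the terms with no logarithm and with one logarithm as finite polynomials in $a$,

$$G_0=Yf_\mu,\qquad G_1=L\,\Big\{\big[CP'-B'\,\partial C\big]_{a\zeta(a)}A+B\,\partial Y-YP\Big\}f_\mu ,\tag{16}$$

where $\partial$ differentiates with respect to the coupling argument.

Now raise the evolution from $K$ to $K+1$ loops at fixed $a_\mu$ and $f_\mu$, leaving the matching and the subtraction unchanged. Since $Y=O(a)$, the only change at order $a^{K+1}$ is

$$a_\mu^{K+1}\,L\,\big[P_K'(\Sigma,g,0)^T\big]_c .$$

For $K=2$ this is the leading mismatch term of Ref. [3]. It is cancelled by the single logarithm of the three-loop subtraction, irrespective of the non-logarithmic part of the three-loop OMEs. The same kind of term returns at $K=3$ when four-loop evolution is used.

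This suggests the prescription

$$F^{\rm mod}=F^{\rm BMSN}-\big[G_0+G_1\big]_{k>K}=F^{\rm FFN}+\sum_{k>K}\sum_{l\ge2}a_\mu^kF_{k,l},\tag{17}$$

where the bracket retains the powers $a^k$ with $k>K$. By (B) the last sum converges, and it is $O(L^2)$. Hence $F^{\rm mod}$ has exactly the FFN value and slope at $Q=m$, for any combination of orders. The removed terms have $k-l\ge K$, so all towers through N$^{K-1}$LL are intact. For $K=2$ the difference between the variants with two-loop and three-loop evolution drops from $O(a^3L)$ to $O(a^4L^2)$.

A smooth transition has been obtained before through derivative matching [18], damping factors [19] and a modified power counting [6,20]. Equation (17) is an elementary alternative that needs no interpolating function. The terms it removes are genuine higher-order contributions, and they should be restored when their massive counterparts are included.

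Three limitations should be kept in mind. First, we have performed no fit, so we do not determine how much of the 30% shift in the gluon remains with Eq. (17). Second, the constant (14) is conservative and is not meant as an error band at low orders. Third, we do not claim that the untruncated QCD series converges. The expected factorial growth of the non-logarithmic coefficients affects both schemes and lies outside our analysis, as do the power corrections beyond order $a^K$.

In summary, the comparison between evolved and fixed-order charm distributions has been extended from three loops to all orders. For $\mu^2=m^2(Q^2/m^2)^\theta$ the large-$Q$ behavior changes at $\theta=25/54$. Below this value the mass logarithms make the fixed-order series diverge, for evolution and matching of any finite order. Above it the series converges to the evolved result, and for the customary scales $\mu\ge Q$ it does so at every $Q\ge m$ with a geometric error bound. The excess at low scales starts with a single-logarithmic term, and the kink it produces can be removed exactly without affecting the logarithmic accuracy that a consistent evolution provides.
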